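# The periodic solutions of the linearized double shuffle equations are generated by ones of depth one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized double shuffle equations in trigonometric polynomials, in every depth and over $\mathbb Z$. The solutions form a free Lie ring on generators of depth one. We also determine all entire periodic solutions. It follows that a polynomial solution is generated by solutions of depth one exactly when it occurs in the Taylor expansion of an entire periodic solution. The main step bounds all Fourier coefficients of a solution by those whose frequencies are all positive. The corresponding conjectures for polynomial solutions remain open.

## 1. Introduction

### 1.1. Previous results and an open problem

Hirose, Maesaka, Seki and Watanabe [HMSW] showed that the multiple zeta values whose entries are all at least $2$ generate the $\mathbb Z$-module of multiple zeta values. Hirose [H] later reduced every multiple zeta value to the Hoffman basis over $\mathbb Z_{(2)}$ by means of confluence relations. This gave another proof of the Deligne–Drinfeld conjecture, first proved in [O] (see also [W]). Thus the pentagon equation gives all motivic relations. It is not known whether the extended double shuffle relations do so, as Ihara, Kaneko and Zagier [IKZ] predicted.

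The standard approach to this question is to pass to the depth-graded equations. A function $f(x_1,\dots,x_d)$ is *alternal* if, for each $0<p<d$, the sum of its values over all shuffles of $(x_1,\dots,x_p)$ and $(x_{p+1},\dots,x_d)$ is zero. Put
$$f^\sharp(x_1,\dots,x_d):=f(x_1,x_1+x_2,\dots,x_1+\dots+x_d).$$
For $d\ge2$, we call $f$ a *solution of depth $d$* of the linearized double shuffle equations if both $f$ and $f^\sharp$ are alternal. A solution of depth $1$ is an even function.

For solutions $f$ and $g$ of depths $p$ and $q$, put $x_0:=0$ and
$$
\begin{aligned}
f\circ g:={}&\sum_{i=0}^{q}f(x_{i+1}-x_i,\dots,x_{i+p}-x_i)\,g(x_1,\dots,x_i,x_{i+p+1},\dots,x_{p+q})\\
&-\sum_{i=1}^{q}f(x_i-x_{i+p},\dots,x_{i+p-1}-x_{i+p})\,g(x_1,\dots,x_{i-1},x_{i+p},\dots,x_{p+q}).
\end{aligned}\tag{1.1}
$$
The *Ihara bracket* is $\{f,g\}:=f\circ g-g\circ f$. Let $\mathfrak{ls}$ be the $\mathbb Q$-vector space spanned by the non-constant homogeneous polynomial solutions of all depths. We use two known facts about it.

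**Theorem 1.1.**

1. (Ihara–Kaneko–Zagier [IKZ]) Every polynomial solution is an even function.
2. (Goncharov [G], Ecalle [E]; see Brown [B] for this formulation) The space $\mathfrak{ls}$ is a Lie algebra under $\{\ ,\ \}$.

The Lie algebra $\mathfrak{ls}$ is expected to have the dimensions predicted by Broadhurst and Kreimer [BK]. It is not free, since the elements $x_1^{2k}$ satisfy quadratic relations attached to cusp forms. It is not generated in depth one either, since there are exceptional elements in depth four [B].

**Problem 1.2.** Determine the solutions of the linearized double shuffle equations in every depth.

We solve this problem for periodic functions. We do not solve it for polynomials, which is the case that governs multiple zeta values. In particular, we prove neither the conjectures of [IKZ] and [BK] nor the conjecture $\mathsf{LinKaw}^*=\mathsf{Drop1}$ of [HMSW].

### 1.2. The first main result

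For $\boldsymbol s=(s_1,\dots,s_d)\in\mathbb Z^d$, write $\boldsymbol s\cdot\boldsymbol x:=s_1x_1+\dots+s_dx_d$. Let $\mathfrak t_d$ be the $\mathbb Z$-module of solutions of depth $d$ that are finite sums
$$f=\sum_{\boldsymbol s\in\mathbb Z^d}F(\boldsymbol s)\,e^{\boldsymbol s\cdot\boldsymbol x}\tag{1.2}$$
with $F(\boldsymbol s)\in\mathbb Z$. For $d=1$ we also require $F(0)=0$, so that $\mathfrak t_1$ has the basis
$$\sigma_n:=e^{nx_1}+e^{-nx_1}\qquad(n\ge1).$$
Put $\mathfrak t:=\bigoplus_{d\ge1}\mathfrak t_d$.

Let $L\subset\mathbb Z\langle z_1,z_2,\dots\rangle$ be the free Lie ring on $z_1,z_2,\dots$, and let $L_d$ be its part of length $d$. With $\mathbb N$ the set of positive integers, we define the *positive part* of (1.2) by
$$\pi(f):=\sum_{\boldsymbol s\in\mathbb N^d}F(\boldsymbol s)\,z_{s_1}\cdots z_{s_d}.$$

**Theorem 1.3.** For every $d\ge1$, the mapping $\pi$ is an isomorphism of $\mathbb Z$-modules from $\mathfrak t_d$ onto $L_d$. Moreover, $\mathfrak t$ is the free Lie ring on $\sigma_1,\sigma_2,\dots$ under the Ihara bracket.

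In a polynomial solution, the index $(k_1,\dots,k_d)$ corresponds to the monomial $x_1^{k_1-1}\cdots x_d^{k_d-1}$. An entry $1$ therefore corresponds to an absent variable. The injectivity of $\pi$ shows that a trigonometric solution is determined by its terms in which no variable is absent. This is an analogue of the theorem of [HMSW], and here it follows from the double shuffle equations alone.

**Example 1.4.** From (1.1) we find
$$\pi(\{\sigma_1,\sigma_2\})=[z_1,z_2],\qquad \pi(\{\sigma_1,\sigma_3\})=[z_1,z_3]-[z_1,z_2].$$
So $\pi$ is not a homomorphism of Lie rings.

We define the *degree* of $\boldsymbol s$ by $|\boldsymbol s|:=s_1+\dots+s_d$; it may be negative. Its *width* is
$$\operatorname{wd}(\boldsymbol s):=\max_{1\le i\le j\le d}\ \max\{\pm(s_i+\dots+s_j)\}.$$

**Corollary 1.5.** The elements of $\mathfrak t_d$ all of whose frequencies have width at most $N$ form a free $\mathbb Z$-module of rank
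$$\sum_{n=1}^{N}\frac1n\sum_{m\mid\gcd(n,d)}\mu(m)\binom{n/m}{d/m},$$
where $\mu$ is the Möbius function.

### 1.3. The second main result

We call a function on $\mathbb C^d$ *periodic* if it has period $2\pi i$ in each variable. The entire periodic functions are the series (1.2) with complex coefficients such that $F(\boldsymbol s)R^{\operatorname{wd}(\boldsymbol s)}$ is bounded for every $R\ge1$.

Let $\widehat L_d$ be the space of series $\sum_{\boldsymbol s\in\mathbb N^d}c(\boldsymbol s)z_{s_1}\cdots z_{s_d}$ with the following two properties:

- the part of each degree lies in $L_d\otimes\mathbb C$;
- $c(\boldsymbol s)R^{|\boldsymbol s|}$ is bounded for every $R\ge1$.

**Theorem 1.6.** Let $d\ge2$. The mapping $\pi$ is an isomorphism from the space of entire periodic solutions of depth $d$ onto $\widehat L_d$. Every such solution is a locally uniform limit of elements of $\mathfrak t_d\otimes\mathbb C$.

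This gives a description, by equations alone, of the Lie subalgebra $\mathfrak{ls}^{\mathrm{odd}}\subset\mathfrak{ls}$ generated by $x_1^2,x_1^4,\dots$.

**Corollary 1.7.** A homogeneous element of $\mathfrak{ls}$ lies in $\mathfrak{ls}^{\mathrm{odd}}$ if and only if it is a homogeneous component of the Taylor series at $0$ of an entire periodic solution.

**Remark 1.8.** Brown's exceptional element of depth $4$ and polynomial degree $8$ is non-zero [B]. The algebra $\mathfrak{ls}^{\mathrm{odd}}$ vanishes in this depth and degree, because only brackets of four copies of $x_1^2$ could contribute. Hence this element occurs in no entire periodic solution. So the polynomial case of Problem 1.2 cannot be deduced from our results by Taylor expansion.

**Remark 1.9.** The equations satisfied by the coefficients $F$ are double shuffle relations of the kind that Goncharov [G] attaches to a commutative group, here $\mathbb Z$. Trigonometric functions also appear in Ecalle's theory [E]. The two lemmas of Section 3 are known, and we include their short proofs. The new step is Proposition 2.1. Its proof uses the familiar idea of pushing terms toward an extreme face of a Newton polytope.

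### 1.4. Organization

Section 2 states the key estimate and outlines the argument. Section 3 recalls the symmetries of a solution. Section 4 proves the estimate, and Section 5 deduces the main results.

## 2. An outline of the proof and the key estimate

For $F\colon\mathbb Z^d\to\mathbb C$ and $R\ge1$, put
$$\|F\|_R:=\sup_{\boldsymbol s\in\mathbb Z^d}|F(\boldsymbol s)|\,R^{\operatorname{wd}(\boldsymbol s)},\qquad \|F\|_R^+:=\sup_{\boldsymbol s\in\mathbb N^d}|F(\boldsymbol s)|\,R^{|\boldsymbol s|}.$$
On $\mathbb N^d$ the width equals the degree.

**Proposition 2.1.** Let $d\ge2$, and let $F$ be the coefficient function of an entire periodic solution of depth $d$. For every $R>d\,8^{d-1}$, we have
$$\|F\|_R\le2^{d-1}\|F\|_R^+.$$

The proof has three steps.

1. The alternality of $f^\sharp$ and cyclic symmetry reduce any frequency of width $n$ to frequencies of degree $n$.
2. If such a frequency has a negative entry, the alternality of $f$ moves that entry to the front. The resulting frequencies have width greater than $n$.
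3. A zero entry is also moved to the front. One more shuffle relation for $f^\sharp$ then replaces it by negative entries.

Thus every coefficient is a combination of coefficients at positive frequencies and coefficients of larger width. This gives the injectivity of $\pi$. Surjectivity follows because the Ihara bracket agrees with the ordinary commutator in top degree.

## 3. Basic properties of solutions

The equations preserve the polynomial degree. Hence an entire function is a solution if and only if each homogeneous component of its Taylor series is one. By Theorem 1.1 (1), every entire solution is even.

We regard tuples as words and extend functions on words linearly. The shuffle product is written $\text{ш}$, and $\overline u$ denotes the reverse of a word $u$.

### 3.1. Moving a letter to the front

The following identity is often called the Kleiss–Kuijf relation.

**Lemma 3.1.** Let $H$ be an alternal function on words of length $d$. Let $uav$ be such a word, where $a$ is a letter and $u$ has length $p$. Then
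$$H(uav)=(-1)^pH\bigl(a(\overline u\ \text{ш}\ v)\bigr).$$
In particular, $H(uav)$ is, up to sign, a sum of at most $2^{d-1}$ values of $H$ at rearrangements of $uav$ that begin with $a$. Also, $H(\overline w)=(-1)^{d-1}H(w)$ for every word $w$ of length $d$.

*Proof.* Write $u=u_1\cdots u_p$. Put $B_0:=0$, $B_{p+1}:=a(\overline u\ \text{ш}\ v)$, and
$$B_i:=u_i\bigl(u_{i-1}\cdots u_1\ \text{ш}\ u_{i+1}\cdots u_pav\bigr)\qquad(1\le i\le p).$$
Sorting a shuffle by its first letter gives
$$u_i\cdots u_1\ \text{ш}\ u_{i+1}\cdots u_pav=B_i+B_{i+1}\qquad(0\le i\le p).$$
The left-hand side is $uav$ for $i=0$, and $H$ vanishes on it for $i\ge1$. The alternating sum over $i$ gives the formula. The last assertion is the case where $v$ is empty. $\square$

### 3.2. Cyclic symmetry

**Lemma 3.2** (cf. [G], [E], [B]). For an entire solution $f$ of depth $d$, the function
$$\widetilde f(y_0,\dots,y_d):=f(y_1-y_0,\dots,y_d-y_0)$$
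is invariant under cyclic permutations of its variables.

*Proof.* Lemma 3.1, applied to $f$, gives
$$\widetilde f(y_d,y_0,\dots,y_{d-1})=(-1)^{d-1}\widetilde f(y_d,y_{d-1},\dots,y_0).$$
On the other hand, $\widetilde f(y_0,\dots,y_d)=f^\sharp(y_1-y_0,\dots,y_d-y_{d-1})$. Since $f^\sharp$ is even and alternal, Lemma 3.1 also gives
$$\widetilde f(y_d,\dots,y_0)=(-1)^{d-1}\widetilde f(y_0,\dots,y_d).$$
The two equalities together prove the lemma. $\square$

### 3.3. The equations for the coefficients

Let $f$ be an entire periodic solution with coefficient function $F$. To $\boldsymbol s\in\mathbb Z^d$ we attach $\boldsymbol g=(g_1,\dots,g_d)$ by
$$g_i:=s_i+\dots+s_d,$$
and we put $G(\boldsymbol g):=F(\boldsymbol s)$. Then $f^\sharp=\sum_{\boldsymbol g}G(\boldsymbol g)e^{\boldsymbol g\cdot\boldsymbol x}$. Comparing coefficients in the shuffle equations shows that $F$ and $G$ are both alternal functions on words in the alphabet $\mathbb Z$.

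Put $g_0:=0$ and $s_0:=-|\boldsymbol s|$, and read indices modulo $d+1$. Then
$$s_i=g_i-g_{i+1},\qquad|\boldsymbol s|=g_1,\qquad\operatorname{wd}(\boldsymbol s)=\max_{0\le i\le d}g_i-\min_{0\le i\le d}g_i.\tag{3.1}$$
We have $\widetilde f=\sum_{\boldsymbol s}F(\boldsymbol s)e^{s_0y_0+\dots+s_dy_d}$. By Lemma 3.2, the value $F(\boldsymbol s)$ is unchanged when $(s_0,\dots,s_d)$ is rotated. In terms of $G$, this says that for every $j$,
$$G(g_1,\dots,g_d)=G(g_{j+1}-g_j,\dots,g_{j+d}-g_j).\tag{3.2}$$

## 4. Proof of the key estimate

In this section $d\ge2$, and $F$ and $R$ are as in Proposition 2.1. Put $M:=\|F\|_R$, which is finite.

For $n\ge1$, we divide the frequencies of degree $n$ into three classes and take the supremum of $|F(\boldsymbol s)|$ over each:

- $a_n$ over those with a negative entry;
- $b_n$ over those with no negative entry and at least one zero entry;
- $c_n$ over those whose entries are all positive.

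The supremum over an empty class is $0$. Clearly $c_n\le\|F\|_R^+R^{-n}$.

**Lemma 4.1.** If $\operatorname{wd}(\boldsymbol s)=n\ge1$, then $|F(\boldsymbol s)|\le2^{d-1}\max\{a_n,b_n,c_n\}$.

*Proof.* Choose $j\in\{0,\dots,d\}$ with $g_j$ minimal. By (3.1), one entry of the word on the right-hand side of (3.2) equals $n$. Apply Lemma 3.1 to $G$ to move this entry to the front. Each resulting word has first entry $n$, so it corresponds to a frequency of degree $n$. $\square$

**Lemma 4.2.** We have $a_n\le2^{d-1}MR^{-n-1}$.

*Proof.* Let $\boldsymbol s$ have degree $n$ and a negative entry. Apply Lemma 3.1 to $F$ to move this entry to the front. Each resulting frequency $\boldsymbol s'$ has degree $n$ and satisfies $s'_1\le-1$. Hence
$$\operatorname{wd}(\boldsymbol s')\ge s_2'+\dots+s_d'=n-s_1'\ge n+1,$$
and $|F(\boldsymbol s')|\le MR^{-n-1}$. $\square$

**Lemma 4.3.** We have $b_n\le d\,2^{d-1}a_n$.

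*Proof.* By Lemma 3.1 for $F$, it suffices to show that $|F(\boldsymbol s)|\le d\,a_n$ whenever $\boldsymbol s$ has degree $n$, has no negative entry, and satisfies $s_1=0$.

For such a frequency, $n=g_1=g_2\ge g_3\ge\dots\ge g_d$. Thus $\boldsymbol g=(\{n\}^m,v)$, where $\{n\}^m$ denotes $m\ge2$ copies of $n$, and $v$ is a possibly empty word whose entries are less than $n$.

Shuffle the one-letter word $(n)$ with $(\{n\}^{m-1},v)$. Exactly $m$ of the $d$ terms equal $\boldsymbol g$. The alternality of $G$ therefore gives
$$m\,G(\boldsymbol g)=-\sum_{\substack{v=v'v''\\ v'\ne\varnothing}}G(\{n\}^{m-1},v',n,v'').$$
Since $m\ge2$, each word on the right begins with $n$, so its frequency has degree $n$. In each of these words, the last entry of $v'$ is followed by a larger entry. By (3.1), the frequency then has a negative entry. Each term is thus at most $a_n$ in absolute value, and there are fewer than $d$ terms. $\square$

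*Proof of Proposition 2.1.* The only frequency of width $0$ is $\boldsymbol 0$. Shuffling $(0)$ with $(\{0\}^{d-1})$ gives $dF(\boldsymbol 0)=0$.

If $\operatorname{wd}(\boldsymbol s)=n\ge1$, the three lemmas give
$$|F(\boldsymbol s)|\,R^n\le\max\Bigl\{2^{d-1}\|F\|_R^+,\ \frac{d\,8^{d-1}}{R}\,M\Bigr\}.$$
Hence $M$ is at most the right-hand side. Since $M$ is finite and $d\,8^{d-1}<R$, we obtain $M\le2^{d-1}\|F\|_R^+$. $\square$

## 5. Proofs of the main results

### 5.1. The bracket in top degree

**Lemma 5.1.** The module $\mathfrak t$ is a Lie ring under the Ihara bracket. Every homogeneous Taylor component of an iterated bracket of two or more of the $\sigma_n$ lies in $\mathfrak{ls}^{\mathrm{odd}}$.

*Proof.* Let $1$ denote the constant solution of depth one, and let $g$ be a polynomial solution of depth $q$. The sums in (1.1) telescope to $1\circ g=g(x_1,\dots,x_q)$. We also have
$$g\circ1=g(x_1,\dots,x_q)+\widetilde g(x_1,\dots,x_{q+1})-\widetilde g(x_{q+1},x_1,\dots,x_q).$$
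By Lemma 3.2, it follows that $\{1,g\}=0$.

We may therefore apply Theorem 1.1 (2) to Taylor series term by term. It shows that the bracket of two elements of $\mathfrak t$ is a solution and that the Jacobi identity holds. By (1.1), this bracket is again a finite sum (1.2) with integer coefficients.

The last assertion holds because the Taylor series of $\sigma_n$ involves only $1,x_1^2,x_1^4,\dots$. $\square$

Let $\rho\colon L\to\mathfrak t$ be the homomorphism of Lie rings with $\rho(z_n)=\sigma_n$. We give the word $z_{s_1}\cdots z_{s_d}$ the degree $|\boldsymbol s|$.

**Lemma 5.2.** Let $P=\sum_{\boldsymbol s}c(\boldsymbol s)z_{s_1}\cdots z_{s_d}\in L_d$ be homogeneous of degree $n$. Then
$$\rho(P)=\sum_{\boldsymbol s}c(\boldsymbol s)e^{\boldsymbol s\cdot\boldsymbol x}+(\text{terms whose frequencies have degree less than }n).$$

*Proof.* We use induction on $d$. The case $d=1$ is clear.

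For $d\ge2$, we may assume by linearity that $P=[P',P'']$, where $P'$ and $P''$ have lengths $p$ and $q$ and degrees $n',n''\ge1$. Put $f:=\rho(P')$ and $g:=\rho(P'')$.

Consider a term of (1.1) with $i\ge1$. Its first factor depends only on differences of the variables, so all frequencies of this factor have degree $0$. The frequencies of the whole term therefore have degree at most $n''<n$.

The only remaining term is $f(x_1,\dots,x_p)\,g(x_{p+1},\dots,x_{p+q})$. By the induction hypothesis, its frequencies have degree at most $n$, and its part of degree $n$ corresponds to the product $P'P''$. In the same way, $g\circ f$ contributes $P''P'$. $\square$

### 5.2. Trigonometric solutions

*Proof of Theorem 1.3.* Let $f\in\mathfrak t_d$. The restriction of $F$ to $\mathbb N^d$ is alternal, so $\pi(f)\in L_d\otimes\mathbb Q$ by Ree's theorem. The free Lie ring is a direct summand of the free associative ring (see [R] for both facts). Hence $\pi(f)\in L_d$.

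The mapping $\pi$ is injective. This is clear for $d=1$, and it follows from Proposition 2.1 for $d\ge2$.

By Lemma 5.2, for homogeneous $P\in L_d$, the element $\pi\rho(P)-P$ has only terms of smaller degree. Degrees in $L_d$ are positive integers, so $\pi\rho$ is an automorphism of the $\mathbb Z$-module $L_d$. Thus $\pi$ is surjective, and hence bijective. Consequently $\rho$ is bijective as well. $\square$

*Proof of Corollary 1.5.* The degree of a frequency is at most its width. Conversely, suppose that all frequencies of $f\in\mathfrak t_d$ have degree at most $N$. Then they all have width at most $N$, by Lemma 4.1 for $d\ge2$ and by evenness for $d=1$.

By Lemma 5.2 and Theorem 1.3, the module in question is therefore the image under $\rho$ of the part of $L_d$ of degree at most $N$.

The part of $L_d$ of degree $n$ has rank equal to the number of primitive cyclic words in $\mathbb N$ of length $d$ and sum $n$. Replacing each letter $s$ by $yx^{s-1}$ identifies these with the primitive cyclic words of length $n$ in $x,y$ that contain $y$ exactly $d$ times. Witt's formula [R] counts the latter and gives the stated rank. $\square$

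### 5.3. Entire periodic solutions

*Proof of Theorem 1.6.* Ree's theorem, applied in each degree, shows that $\pi$ takes values in $\widehat L_d$. It is injective by Proposition 2.1.

Let $P\in\widehat L_d$ have coefficients $c(\boldsymbol s)$, and let $P_N$ be its part of degree at most $N$. By Theorem 1.3, there is $f_N\in\mathfrak t_d\otimes\mathbb C$ with $\pi(f_N)=P_N$. Write $F_N$ for its coefficient function. For $N'\ge N$ and $R>d\,8^{d-1}$, Proposition 2.1 gives
$$\|F_{N'}-F_N\|_R\le2^{d-1}\sup_{|\boldsymbol s|>N}|c(\boldsymbol s)|R^{|\boldsymbol s|}\le2^{d-1-N}\sup_{\boldsymbol s}|c(\boldsymbol s)|(2R)^{|\boldsymbol s|}.$$
So $(F_N)$ is a Cauchy sequence for every norm $\|\cdot\|_R$.

Every entry of $\boldsymbol s$ has absolute value at most $\operatorname{wd}(\boldsymbol s)$. It follows that $f_N$ converges locally uniformly to an entire periodic function $f$. This function is a solution, and $\pi(f)=P$. This proves surjectivity. Together with injectivity, it also proves the assertion on limits. $\square$

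*Proof of Corollary 1.7.* In depth one both conditions always hold, so let $d\ge2$.

Let $f$ be an entire periodic solution of depth $d$. By Theorem 1.6, each homogeneous Taylor component of $f$ is a limit of the corresponding components of elements of $\mathfrak t_d\otimes\mathbb C$. These lie in $\mathfrak{ls}^{\mathrm{odd}}\otimes\mathbb C$ by Theorem 1.3 and Lemma 5.1. In a fixed depth and polynomial degree this space is finite-dimensional, so it contains the limit. If the component has rational coefficients, it lies in $\mathfrak{ls}^{\mathrm{odd}}$.

Conversely, consider an iterated bracket of $x_1^{2k_1},\dots,x_1^{2k_d}$. Replace each $x_1^{2k_i}$ by the even periodic function
$$(\sigma_1-2)^{k_i}=x_1^{2k_i}+O(x_1^{2k_i+2}).$$
This function is an element of $\mathfrak t_1$ plus a constant, and constants are central. The resulting bracket therefore lies in $\mathfrak t_d$. Its Taylor component of degree $2(k_1+\dots+k_d)$ is the given bracket. Taking linear combinations completes the proof. $\square$
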